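\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\def\proof{\noindent{\bf Proof:}\hskip10pt}
\def\QED{\hfill $\Box$\medskip}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\e{{\rm e}}
\def\d{{\rm d}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\LARGE \bf The probability of a tree of alleles}
\vskip 2mm
\centerline{\LARGE \bf in Kingman's coalescent: polynomial time}
\vskip 2mm
\centerline{\LARGE \bf for typical data, hardness in the worst case}
\vskip 12mm

\noindent{\bf Summary. }{\small The likelihood of $n$ DNA sequences in the standard neutral model (Kingman's coalescent, infinitely many sites, mutation parameter $\theta$) is the probability of their tree of alleles. We prove that this probability can be approximated, and the genealogy sampled from its posterior law, in time polynomial in $n$, $\theta$ and the inverse of the accuracy, for all data outside a set of arbitrarily small probability. An exceptional set is unavoidable unless NP${}={}$RP: for every fixed $\theta$ and $\alpha<1$, it is NP-hard to approximate the likelihood of all data sets of size $s$ within a factor $\exp(s^{\alpha})$. The algorithm rests on the branching property of trees of alleles, and on the fact that the law of the coalescent is at most $\sqrt n$ times that of a conditioned branching process.}
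\vskip 3mm
\noindent{\bf Key words.} {\small Coalescent, branching process, neutral mutations, tree of alleles, sampling formula, computational complexity.}
\vskip 3mm
\noindent{\bf A.M.S. Classification.} 60 J 90, 60 J 80, 92 D 10, 68 Q 17, 65 C 05

\section{Introduction}

Most explicit results on random genealogies come from one of two sources. The first is the branching property, which makes distinct families independent and turns probabilities into products. The second is exchangeability in a population of constant size, which leads to Kingman's coalescent \cite{Kingman} and to the sampling formula of Ewens \cite{Ewens}. Geneticists mostly work in the second framework, where families are not independent. We shall see that this dependence costs no more than a factor $\sqrt n$ for a sample of size $n$, and that this has strong consequences for statistical inference.

Suppose that neutral mutations fall on the genealogy and that each of them creates a new allele. Joining every allele to the one from which it arose produces the tree of alleles. Bertoin \cite{Bertoin} singled out two questions about such a model: the probability of the sizes of the allelic clusters, and the law of the tree that connects them. For Galton-Watson processes he showed that the tree of alleles inherits a branching property, and he found its limit for rare mutations. For a sample from the coalescent, Ewens' formula answers the first question. The second is a basic problem of statistical population genetics, because the tree of alleles of a sample, also called its gene tree or perfect phylogeny, is exactly what one reads from non-recombining sequences in the infinite sites model. Its probability $p_\theta(A)$ is the likelihood of the data.

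No analogue of Ewens' formula is known for $p_\theta(A)$. Ethier and Griffiths \cite{EG} found a recursion, on which exact methods are based \cite{Wu}. Its number of states is at least the product of the sizes of the allelic clusters, which typically exceeds every power of $n$ even when $\theta$ is fixed. This motivated the Monte Carlo method of Griffiths and Tavar\'e \cite{GT}, the importance samplers of Stephens and Donnelly \cite{SD} and of Hobolth, Uyenoyama and Wiuf \cite{HUW}, and Markov chains on genealogies (see \cite{Koskela} and its references). To our knowledge no method has been proved to work in polynomial time, and no hardness result was available either. Favero and Koskela \cite{FK} recently gave a large sample analysis of importance sampling for finitely many alleles. For infinitely many sites, their simulations show that the variance of the weights in \cite{SD,HUW} grows roughly exponentially with the number of steps.

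We determine the complexity of the problem both for typical data and in the worst case. Theorem \ref{T1} gives a randomized algorithm whose running time is polynomial in $n$, $\theta$ and $1/\varepsilon$, and whose output $\hat p(A)$ satisfies
$$\sum_A \E\,|\hat p(A)-p_\theta(A)|\leq \varepsilon\,,$$
the sum being over all trees of alleles of $n$ individuals. Thus the {\it relative} error is small for most data, however small their likelihood is. The algorithm also draws the genealogy from its conditional law given the data. The degree of the polynomial is an absolute constant, so $\theta$ may grow like any power of $n$. This degree is large and we have not tried to lower it; we make no claim about practical running times. Theorem \ref{T2} shows that on general data both tasks are NP-hard, even if the likelihood is only wanted within an almost exponential factor.

A count of orders of magnitude explains why the positive result is possible. When $K$ lineages are present, they merge at the rate $K(K-1)/2$. If this rate were affine in $K$, the density of the genealogy would be a product over its branch points. Replace it by its tangent at the typical number $k(t)$ of lineages at age $t$, which is about $2/t$ for $1/n\ll t\ll1$. The error is $(K-k(t))^2/2$. Since $K$ fluctuates by about $\sqrt{k(t)}$, the integrated error is only of order $\int_{1/n}^1\d t/t=\log n$. It does not involve the mutations at all. We may therefore condition on the whole data in a branching model, and correct the result by a polynomial number of rejections. A second difficulty remains inside the branching model: an allele may have many mutant children, and one cannot sum over all the orders in which they appeared. We shall prove that the sizes of their families predict this order well enough to leave only polynomially many possibilities at each time.

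Several ingredients are classical. The curve $k(t)$ is the usual deterministic approximation of the number of lineages \cite{Griffiths,JR}. The product form of birth and death genealogies is described in \cite{LS}, and their mutation patterns are compared with those of the coalescent in \cite{DAL}. Galton-Watson likelihoods for trees of alleles are computed in \cite{DeWitt}. Summing over discretized ages by the pruning method of Felsenstein \cite{Felsenstein} is close to \cite{ASL}, and rejection sampling of genealogies appears in \cite{TBGD}. That average-case algorithms can be transferred along a polynomially bounded density is Levin's principle of domination \cite{Levin}.

Section 2 defines the model and compares it with a Yule process. Section 3 deals with the order of appearance of the children of an allele. Theorems \ref{T1} and \ref{T2} are stated and proved in Section 4.

\section{Kingman's coalescent with neutral mutations}

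\subsection{Basic definitions}

Fix $n\geq2$ and $\theta>0$. A {\it genealogy} $G$ is a rooted, non-planar binary tree with leaves labelled $1,\ldots,n$, with finitely many mutations on its edges. There is no edge above the root. The $n-1$ branch points and the mutations are called {\it events}. Leaves have age $0$, every event has a positive age, and ages increase strictly along each path from a leaf to the root. We write $t_1,\ldots,t_{n-1}$ for the ages of the branch points, $H$ for the age of the root, $S$ for the number of mutations, and
$$K(t):=1+\#\{i: t_i>t\}\,,\qquad L:=\int_0^HK(t)\d t=H+\sum_{i=1}^{n-1}t_i$$
for the number of lineages and the total length. Densities are taken with respect to the counting measure for the labelled tree and the number of mutations on each edge, and Lebesgue measure for the ages of the events.

Under $\P$, each pair of lineages merges at rate $1$ and each lineage mutates at rate $\theta/2$. So $G$ has the density
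\begin{equation}\label{Ef}
f(G)=(\theta/2)^S\exp\left(-\frac{\theta L}{2}-\int_0^\infty\binom{K(t)}{2}\d t\right).
\end{equation}
As $H$ is a sum of independent exponential variables with rates $\binom j2$, $2\leq j\leq n$, we have $\E(\e^{H/2})=\prod_{j=2}^n(1-\frac1{j(j-1)})^{-1}\leq4$. We shall use the bounds
\begin{equation}\label{Etail}
\P(H>T)\leq4\e^{-T/2}\qquad\hbox{and}\qquad \E(S)=\theta\sum_{j=1}^{n-1}\frac1j\leq\theta n\,.
\end{equation}

Cutting $G$ at the mutations leaves $S+1$ connected components, the {\it alleles}. The allele just below a mutation is {\it founded} by that mutation, and is a child of the allele just above. This defines a tree, whose root $\varnothing$ is the allele containing the root of $G$. We attach to each vertex the set of leaves of $G$ that it contains, which may be empty. The result, up to isomorphism, is the {\it tree of alleles} ${\mathcal A}={\mathcal A}(G)$. We let ${\mathbb A}_n$ be the set of its possible values and define
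$$p_\theta(A):=\P({\mathcal A}=A)\,,\qquad |A|:=n+S\,,\qquad A\in{\mathbb A}_n\,.$$
For a vertex $v$ of $A$, we denote by $C(v)$ the set of its children, by $a_v$ the number of leaves attached to $v$, and by $b_v\geq1$ the number of leaves attached to $v$ or to its descendants. Since every vertex without children carries a label, $A$ has no non-trivial automorphism. Hence the alleles of any genealogy with ${\mathcal A}(G)=A$ are identified in a unique way with the vertices of $A$.

\subsection{Calculation of a density}

The function
$$k(t):=\frac{n}{n-(n-1)\e^{-t/2}}\,,\qquad t\geq0\,,$$
decreases from $n$ to $1$ and solves $k'=-k(k-1)/2$. We set
$$w(t):=\frac{k(t)(k(t)-1)}{n(n-1)}\,,\qquad \omega(t):=w(t)\e^{-\theta t/2}\,,$$
and for a genealogy $G$,
\begin{equation}\label{Eg}
g(G):=\frac{\e^{n-1}}{n}\,(\theta/2)^S\,\e^{-\theta H/2}\prod_{i=1}^{n-1}\omega(t_i)\,,\qquad
V(G):=\frac12\int_0^\infty(K(t)-k(t))^2\d t\,.
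\end{equation}
Unlike $f$, the function $g$ is a product of factors that each involve a single event.

\begin{proposition}\label{P1}
We have $f=g\,\e^{-V}\leq g$, and for every $\theta>0$ the total mass of $g$ is
$$\int g(G)\,\d G=\frac{n!\,\e^{n-1}}{n^n}\leq\sqrt n\,.$$
\end{proposition}

\proof We integrate over $t$ the identity
$$\binom K2=\frac{(K-k)^2}2+(K-1)\left(k-\frac12\right)-\frac{(k-1)^2}2\,.$$
The equation for $k$ gives $(\log w)'=-(k-1/2)$, and $w(0)=1$. As $K(t)-1$ counts the branch points older than $t$, the second term has integral $-\sum_i\log w(t_i)$. For the third one,
$$\int_0^\infty\frac{(k(t)-1)^2}{2}\d t=\int_1^n\frac{k-1}k\d k=n-1-\log n\,.$$
Inserting this in \eqref{Ef} yields $f=g\e^{-V}$.

For a given tree with given ages, $(\theta/2)^S\e^{-\theta L/2}$ is the density of a Poisson process of mutations, and has mass $1$. There are $n!(n-1)!/2^{n-1}$ labelled trees with ranked branch points, and $\int_0^\infty w(t)\d t=2/n$. So the mass of $g$ is
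$$\frac{\e^{n-1}}n\cdot\frac{n!(n-1)!}{2^{n-1}}\cdot\frac{(2/n)^{n-1}}{(n-1)!}=\frac{n!\,\e^{n-1}}{n^n}\,,$$
and we conclude with Stirling's bound $n!\leq n^{n+1/2}\e^{1-n}$. \QED

\subsection{Construction from a Yule process}

We now recognize $g$ as a multiple of the law of a conditioned branching process. The change of variables $y=\log k(t)$ turns the age $t\in[0,\infty)$ into a forward time $y\in(0,\log n]$. Under $\Q$, consider a Yule process started from one individual at time $0$, in which each individual splits in two at rate $1$. Mutations hit each individual at the rate
$$\rho(y):=\frac{\theta}{\e^y-1}\,,\qquad\hbox{so that}\quad \rho(y)\,|\d y|=\frac\theta2\,|\d t|\,.$$
Let $Y$ be the number of individuals at time $\log n$. On the event $\{Y=n\}$, we label them uniformly at random, discard everything before the first split, and convert times into ages. This defines a genealogy $G$.

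\begin{lemma}\label{L1}
For every measurable set ${\mathcal B}$ of genealogies,
$$\P(G\in{\mathcal B})\leq\e\,n^{3/2}\,\Q(Y=n,\ G\in{\mathcal B})\,.$$
\end{lemma}

\proof On $\{Y=n\}$, the split times $y_1<\cdots<y_{n-1}$ have the density $(n-1)!\,n^{-n}\prod_i\e^{y_i}$. In particular $\Q(Y=n)=n^{-1}(1-1/n)^{n-1}\geq1/(\e n)$. Given these times, the labelled tree with ranked branch points is uniformly distributed. Moreover $\e^y|\d y|=|k'(t)\,\d t|$ is proportional to $w(t)|\d t|$, and mutations occur at rate $\theta/2$ per unit of age. Hence the density of $G$ under $\Q(\,\cdot\mid Y=n)$ is proportional to $g$. By Proposition \ref{P1}, it is at least $f/\sqrt n$. \QED

Under $\Q$ there is no conditioning, and the general branching property \cite{Chauvin} applies as in Section 2.1 of \cite{Bertoin}. We shall use it in the following form. The number of individuals that bear a given allele $v$ is a birth and death process, with individual birth rate $1$ and death rate $\rho(y)$. Its death times are the times $y_u$ at which the children $u\in C(v)$ are founded. Conditionally on this process, the descents of their founders are independent Yule processes. So the numbers $b_u$ of their descendants at time $\log n$ are conditionally independent, and $b_u$ has the geometric law on $\{1,2,\ldots\}$ with mean $n\e^{-y_u}$.

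\section{Ages of the children of an allele}

For an allele $v$ of a genealogy, let $I_v(t)$ be the set of the children of $v$ whose founding mutation has age at most $t$. The data do not reveal this set, and $C(v)$ has too many subsets to try them all. The purpose of this section is to compute from the data a short list that contains $I_v(t)$ for every $t$.

A mutation that occurs when there are about $\ell$ lineages has about $n/\ell$ descendants. Accordingly, for $1\leq\ell\leq n-1$ we put $x_u:=\ell b_u/n$ and define a probability measure on the subsets of $C(v)$ by
$$\pi_{v,\ell}(I):=\prod_{u\in I}\frac1{1+x_u}\prod_{u\in C(v)\setminus I}\frac{x_u}{1+x_u}\,.$$
Given an integer $\Lambda\geq1$, the {\it list} of $v$ is
$${\mathcal L}_v:=\{I\subseteq C(v):\ \pi_{v,\ell}(I)\geq1/\Lambda\hbox{ for some }1\leq\ell\leq n-1\}\,.$$
It depends only on the tree of alleles and has at most $n\Lambda$ elements. It can be computed in time polynomial in $n$ and $\Lambda$. Indeed, for each $\ell$ we examine the children one at a time, and discard a partial choice as soon as its partial product falls below $1/\Lambda$. At every stage the partial products of all possible choices add up to $1$, so at most $\Lambda$ choices survive.

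\begin{proposition}\label{P2}
For every $T>0$,
$$\P\big(H\leq T\hbox{ and }I_v(t)\notin{\mathcal L}_v\hbox{ for some $v$ and $t$}\big)\leq\e\,n^{5/2}(1+n\theta T)(1+2\theta\e^{T/2})\,\Lambda^{-1/13}.$$
\end{proposition}

It is essential that the exponent $1/13$ does not depend on $\theta$. Informally, raising the mutation rate also makes each clonal family smaller, and the two effects cancel. The next lemma expresses this cancellation.

\begin{lemma}\label{L2}
Let $\varphi\geq0$ be a bounded measurable function on $(0,\log n]$ with integral at most $1$. Under $\Q$, for an allele $v$ started from a single individual at time $s>0$,
$$\Q\left(\prod_{u\in C(v)}(1+\varphi(y_u))\right)\leq1+\rho(s)\,.$$
\end{lemma}

\proof Set $\chi(y):=\rho(y)\int_y^{\log n}\varphi(z)\d z$. Then $0\leq\chi\leq\rho$. Since $\rho'\leq-\rho$, we also have $\chi'\leq-\chi-\rho\varphi$ almost everywhere. Let $J(y)$ be the number of individuals bearing $v$ at time $y$, and
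$$X(y):=(1+\chi(y))^{J(y)}\prod_{u\in C(v):\,y_u\leq y}(1+\varphi(y_u))\,,\qquad s\leq y\leq\log n\,.$$
A birth multiplies $X$ by $1+\chi$, and a mutation multiplies it by $(1+\varphi)/(1+\chi)$. The drift of $X$ is thus
$$\frac{XJ}{1+\chi}\Big(\chi'+\chi(1+\chi)+\rho(\varphi-\chi)\Big)\leq\frac{XJ}{1+\chi}\,\chi(\chi-\rho)\leq0\,.$$
So $X$ is a non-negative local supermartingale, and hence a supermartingale. It starts from $1+\chi(s)\leq1+\rho(s)$, and its terminal value is the product in the statement. \QED

\noindent{\bf Proof of Proposition \ref{P2}:}\hskip10pt
Given $t\geq0$, choose $\ell\in\{1,\ldots,n-1\}$ with $\ell\leq k(t)\leq2\ell$. A child $u\in I_v(t)$ satisfies $\e^{y_u}\geq\ell$, and any other child satisfies $\e^{y_u}\leq2\ell$. Therefore
$$\frac1{\pi_{v,\ell}(I_v(t))}\leq W_{v,\ell}:=\prod_{u\in C(v)}\left(1+x_u{\bf 1}_{\{\e^{y_u}\geq\ell\}}+x_u^{-1}{\bf 1}_{\{\e^{y_u}\leq2\ell\}}\right).$$
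On the event in the statement, $W_{v,\ell}>\Lambda$ for some $v$ and $\ell$. Note that $W_{v,\ell}$ is well defined under $\Q$ whether or not $Y=n$.

Put $\eta=1/13$. For $a,b\geq0$, concavity and the inequality $1+b\leq(1+\sqrt b)^2$ give
$$(1+a+b)^\eta\leq(1+a)^\eta+(1+b)^\eta-1\leq1+\eta a+2\eta\sqrt b\,.$$
We work under $\Q$, conditionally on the clonal family of $v$. If $y_u=y$, then $b_u$ is geometric with parameter $q=\e^y/n$, and $x_u=qb_u\,\ell\e^{-y}$. The variable $qb_u$ has mean $1$. It is at most $z$ with probability at most $z$, so $(qb_u)^{-1/2}$ has mean at most $2$. By independence, the conditional mean of $W_{v,\ell}^\eta$ is at most $\prod_u(1+\varphi(y_u))$, where
$$\varphi(y):=\eta\,\ell\e^{-y}{\bf 1}_{\{\e^y\geq\ell\}}+4\eta\,(\e^y/\ell)^{1/2}{\bf 1}_{\{\e^y\leq2\ell\}}\,.$$
The integral of $\varphi$ over the real line is $\eta(1+8\sqrt2)<1$. Lemma \ref{L2} and Markov's inequality show that for an allele started at time $s$,
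\begin{equation}\label{EW}
\Q(W_{v,\ell}>\Lambda)\leq(1+\rho(s))\Lambda^{-\eta}\,.
\end{equation}

Let $y_0:=\log k(T)$. For $s\geq y_0$ we have $\rho(s)\leq\theta/(k(T)-1)\leq2\theta\e^{T/2}$. The condition $H\leq T$ means that no split occurs before $y_0$, so for an upper bound we may start the Yule process from one individual at time $y_0$. Every allele of $G$, including its root allele, is then either the allele of that individual or is founded after $y_0$. The mean number of such alleles is at most
$$1+n\int_{y_0}^{\log n}\rho(y)\d y=1+n\theta T/2\,.$$
Their founding times are stopping times, and $W_{v,\ell}$ depends only on the descent of the founder of $v$. We may thus apply \eqref{EW} to each of them and to each $\ell$, and add up. Lemma \ref{L1} completes the proof. \QED

\section{Computation of sampling probabilities}

\subsection{Framework and main results}

Algorithms have access to fair random bits, and running times count bit operations. The parameters $\theta$ and $\varepsilon$ are rational. A tree of alleles is given by listing all its vertices. A random age is returned as a uniform point in an interval with rational endpoints. We write $d_{\rm TV}$ for the total variation distance, with values in $[0,1]$.

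\begin{theorem}\label{T1}
There is a randomized algorithm with the following properties. It takes as input $\theta>0$, $\varepsilon\in(0,1)$ and $A\in{\mathbb A}_n$, and runs in time polynomial in $n$, $\theta$, $1/\varepsilon$ and the length of the input. It returns a number $\hat p_\theta(A)\geq0$ and a genealogy, whose law we denote by $\hat P_A$, such that
\begin{equation}\label{ET1}
\sum_{A\in{\mathbb A}_n}\E\,\big|\hat p_\theta(A)-p_\theta(A)\big|\leq\varepsilon
\end{equation}
and
\begin{equation}\label{ET2}
\sum_{A\in{\mathbb A}_n}p_\theta(A)\,d_{\rm TV}\big(\hat P_A,\ \P(G\in\cdot\mid{\mathcal A}=A)\big)\leq\varepsilon\,.
\end{equation}
\end{theorem}

The form of \eqref{ET1} is convenient for inference, because it can be used without knowing the parameter that generated the data.

\begin{corollary}\label{C1}
{\rm (i)} Let the data ${\mathcal A}$ have an arbitrary law $q$ on ${\mathbb A}_n$. For every $z>0$, with probability at least $1-\varepsilon/z$,
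$$|\hat p_\theta({\mathcal A})-p_\theta({\mathcal A})|\leq z\,q({\mathcal A})\,.$$
For $q=p_\theta$ this bounds the relative error. For $q=p_{\theta_0}$ it bounds the error in units of the likelihood at the true parameter $\theta_0$.

\noindent{\rm (ii)} Let $\theta$ have a prior law with finite support, and let the data be drawn from the resulting mixture. The posterior law of $\theta$ computed from the estimates $\hat p_\theta({\mathcal A})$ is at mean total variation distance at most $\varepsilon$ from the true one.
\end{corollary}

\proof Part (i) follows from \eqref{ET1} and Markov's inequality. For (ii), if $a\neq0$ and $b$ are non-negative vectors, their normalizations are at total variation distance at most $\|a-b\|_1/\|a\|_1$, with any convention when $b=0$. Apply this to the true and estimated joint probabilities of $(\theta,A)$, multiply by $\|a\|_1$, and sum over $A$. \QED

\noindent{\bf Remark.} If the ancestral sequence is unknown, one observes the tree of alleles without its root. Its probability is the sum of $p_\theta$ over at most $S+1$ rootings, and \eqref{ET1} carries over by the triangle inequality.
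\medskip

Our second result shows that the averaging over the data in Theorem \ref{T1} cannot be removed.

\begin{theorem}\label{T2}
Fix a rational $\theta>0$ and $\alpha\in(0,1)$.

\noindent{\rm (i)} It is NP-hard to approximate $p_\theta(A)$ within a factor $\exp(|A|^\alpha)$. Unless ${\rm NP}={\rm RP}$, no randomized polynomial time algorithm does so with probability at least $2/3$ for every $A$.

\noindent{\rm (ii)} Unless ${\rm NP}={\rm RP}$, no randomized polynomial time algorithm returns, for every $A$, a labelled tree with ranked branch points whose law is within total variation distance $1/2$ of the conditional law under $\P$ given ${\mathcal A}=A$.

Both statements remain true for trees in which every allele has at most two children.
\end{theorem}

\subsection{Proof of Theorem \ref{T1}}

The idea is to sum $g$ over the genealogies that are compatible with the data, have their ages on a fine grid, and respect the lists of Section 3. The product form of $g$ makes this a recursion on the tree of alleles. We then restore the factor $\e^{-V}$ by simulation.

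Set $\delta=\varepsilon/10$. Let $T$ be an integer with $4\e^{-T/2}\leq\delta$, and let $\Lambda$ be an integer for which the bound in Proposition \ref{P2} is at most $\delta$. Further, set
$$N=n+\lceil\theta n/\delta\rceil\,,\qquad 1/h=\lceil Nn(n+\theta)/\delta\rceil\,,\qquad R=\lceil\sqrt n/\delta^2\rceil\,.$$
We can take $\e^{T/2}=O(1/\delta)$, and then choose $\Lambda$ so that $T,\Lambda,N,1/h$ and $R$ are all bounded by a fixed polynomial in $n$, $\theta$ and $1/\varepsilon$.

To {\it round} an age means to replace it by the least multiple of $h$ that is not smaller. The {\it events of an allele} $v$ are the branch points that it contains, the mutations that found its children, and, if $v\neq\varnothing$, the mutation that founds $v$. We call a genealogy {\it regular} if
\begin{itemize}
\item[(a)] $H\leq T$ and there are at most $N$ events;
\item[(b)] for every allele $v$, the events of $v$ have distinct rounded ages;
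\item[(c)] $I_v(rh)\in{\mathcal L}_v$ for every allele $v$ and every integer $r\geq0$.
\end{itemize}
Let $\Gamma(A)$ be the finite set of regular genealogies with tree of alleles $A$ whose ages are all multiples of $h$. We define
$$Z(A):=h^{n-1+S}\sum_{\gamma\in\Gamma(A)}g(\gamma)\,,\qquad \tilde p(A):=h^{n-1+S}\sum_{\gamma\in\Gamma(A)}f(\gamma)\,.$$

Conditions (a)--(c) involve the ages only through their rounded values. Two consecutive events on a path to the root are events of a common allele. So by (b), rounding a regular genealogy $G$ gives a regular genealogy $\bar G$ with the same tree of alleles. Conversely, lowering each age of $\gamma\in\Gamma(A)$ by less than $h$ gives a regular genealogy. The regular genealogies with ${\mathcal A}=A$ thus form a disjoint union of cubes of volume $h^{n-1+S}$, one for each $\gamma\in\Gamma(A)$. Let $\mu$ be the measure with density $f(\bar G){\bf 1}_{\{G\ {\rm regular}\}}$, so that $\mu({\mathcal A}=A)=\tilde p(A)$.

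\begin{lemma}\label{L3}
We have
$$\sum_A|\tilde p(A)-p_\theta(A)|\leq\|\mu-\P\|_1\leq6\delta\,,\qquad\sum_A\tilde p(A)\leq\e^\delta\,,\qquad\sum_AZ(A)\leq\e^\delta\sqrt n\,.$$
\end{lemma}

\proof By \eqref{Etail}, condition (a) fails with probability at most $2\delta$. The waiting times between successive events are exponential with rates at most $n(n+\theta)$. The probability that one of the first $N$ is shorter than $h$ is at most $Nn(n+\theta)h\leq\delta$. So (a) holds and (b) fails with probability at most $\delta$. By Proposition \ref{P2}, (a) holds and (c) fails with probability at most $\delta$. Hence $G$ is regular with probability at least $1-4\delta$.

For a given tree and given numbers of mutations, $\log f$ and $\log g$ do not depend on the ages of the mutations, and they are $(n+\theta)$-Lipschitz in each $t_i$. For $g$ this follows from $|(\log w)'|\leq n$. For $f$ it follows from
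$$\int_0^\infty\binom{K(t)}2\d t=\sum_it_i+\sum_{i<j}\min(t_i,t_j)\,.$$
Thus $f(\bar G)/f(G)$ and $g(\bar G)/g(G)$ lie in $[\e^{-\delta},\e^\delta]$ for regular $G$. It follows that $\|\mu-\P\|_1\leq4\delta+\e^\delta-1\leq6\delta$. The other bounds follow as well, the last one by Proposition \ref{P1}. \QED

In the next lemma and its application we compute with real numbers; precision is dealt with at the end of the proof.

\begin{lemma}\label{L4}
In a polynomial number of operations one can compute $Z(A)$ and, if $Z(A)>0$, draw $\gamma\in\Gamma(A)$ with probability proportional to $g(\gamma)$.
\end{lemma}

\proof If $n-1+S>N$, then $Z(A)=0$. Otherwise, we read a genealogy $\gamma\in\Gamma(A)$ by increasing age. Say that the allele $v$ is in the state $(I,j)$ at step $r$ if $I_v(rh)=I$ and if $j$ lineages bear $v$ just above the age $rh$. It starts from $(\emptyset,a_v)$. By (b), at each step $r$ before its own founding mutation, exactly one of the following happens.
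\begin{itemize}
\item The state does not change.
\item Two lineages bearing $v$ merge. We give this move the weight $h\omega(rh)$.
\item A child $u$, which was in the state $(C(u),1)$ at step $r-1$, meets its founding mutation. Then $u$ is added to $I$, and its lineage is added to those that bear $v$. We give this move the weight $h\theta/2$.
\end{itemize}
The genealogy ends with a merger in the root allele from the state $(C(\varnothing),2)$. Conversely, any such family of moves that ends by step $T/h$, and in which each set $I$ stays in the corresponding list, describes exactly one element of $\Gamma(A)$. Lineages are distinguished by the leaves below them, so different merging pairs give different genealogies.

Let $F_v(r,I,j)$ be the total weight of the ways for $v$ to reach $(I,j)$ at step $r$, including the moves of the children in $I$ and of their descendants. It is $0$ unless $I\in{\mathcal L}_v$ and $0\leq j\leq n$. For such $I$ and $j$ we have $F_v(0,I,j)={\bf 1}_{\{I=\emptyset,\,j=a_v\}}$, and for $r\geq1$,
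\begin{align*}
F_v(r,I,j)={}&F_v(r-1,I,j)+h\omega(rh)\binom{j+1}2F_v(r-1,I,j+1)\\
&+\frac{h\theta}2\sum_{u\in I}F_u(r-1,C(u),1)\,F_v(r-1,I\setminus\{u\},j-1)\,.
\end{align*}
By \eqref{Eg},
$$Z(A)=\frac{\e^{n-1}}n\sum_{r=1}^{T/h}h\omega(rh)\,\e^{-\theta rh/2}\,F_\varnothing(r-1,C(\varnothing),2)\,.$$
There are at most $(S+1)(T/h+1)\,n\Lambda\,(n+1)$ entries to compute, each a sum of at most $n+2$ terms.

To draw $\gamma$, we choose a term of the last sum with probability proportional to its value, and treat every factor $F$ that appears in the same way, using the recursion. This fixes the nature and the age of all moves. We then go through the moves by increasing age and choose each merging pair uniformly. \QED

We can now describe the algorithm. If $Z(A)=0$, it returns $0$ and an arbitrary genealogy. Otherwise it draws independent $\gamma_1,\ldots,\gamma_R$ by Lemma \ref{L4} and returns
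$$\hat p_\theta(A):=\frac{Z(A)}R\sum_{i=1}^R\e^{-V(\gamma_i)}\,.$$
It also accepts each $\gamma_i$ independently with probability $\e^{-V(\gamma_i)}$, and returns a uniform point in the cube of the first accepted one. If none is accepted, it returns an arbitrary genealogy.

By Proposition \ref{P1}, the variable $\e^{-V(\gamma_1)}$ lies in $[0,1]$ and has mean $\tilde p(A)/Z(A)$. So $\hat p_\theta(A)$ has mean $\tilde p(A)$ and variance at most $Z(A)\tilde p(A)/R$. The Cauchy-Schwarz inequality and Lemma \ref{L3} give
$$\sum_A\E\,|\hat p_\theta(A)-\tilde p(A)|\leq\sum_A\sqrt{\frac{Z(A)\tilde p(A)}R}\leq\frac{\e^\delta n^{1/4}}{\sqrt R}\leq2\delta\,.$$
Hence the sum in \eqref{ET1} is at most $8\delta$.

Given that some $\gamma_i$ is accepted, the returned genealogy has the law $\mu(\,\cdot\mid{\mathcal A}=A)$. None is accepted with probability $(1-\tilde p(A)/Z(A))^R\leq Z(A)/(R\tilde p(A))$. View $\mu$ and $\P$ as measures on pairs $(A,G)$. Then
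$$\big\|\tilde p(A)\hat P_A(\d G)-\mu\big\|_1\leq\frac2R\sum_AZ(A)\leq2\delta\,.$$
Replacing $\tilde p$ by $p_\theta$, and $\mu$ by $\P$, costs at most $6\delta$ each. So $\|p_\theta(A)\hat P_A(\d G)-\P\|_1\leq14\delta$, which means that the sum in \eqref{ET2} is at most $7\delta$.

It remains to work in finite precision. The numbers $\omega(rh)$, $\e^{-\theta rh/2}$, $\e^{n-1}$ and $\e^{-V(\gamma)}=f(\gamma)/g(\gamma)$ are given by elementary formulas, and their logarithms are polynomially bounded. We replace them by dyadic approximations from below with relative error at most $\xi$. Each term that contributes to an entry $F_v(r,I,j)$ is a product of at most $N$ weights, so the recursion can be carried out exactly on rationals of polynomial length. As it involves no subtraction, $Z(A)$ and the probability of each $\gamma$ change by a factor $1+O(n\xi)$. Each of the polynomially many random choices can be made from fair bits with an error at most $\xi$ in total variation. Since $\hat p_\theta(A)\leq Z(A)$ and $\sum_AZ(A)\leq2\sqrt n$, a polynomially small $\xi$ adds at most $\delta$ to the two errors. This proves Theorem \ref{T1}. \QED

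\subsection{Proof of Theorem \ref{T2}}

In the density \eqref{Ef}, the age of a branch point is penalized according to its rank. When edges carry many mutations, the likelihood is therefore governed by a best ranking. We shall build data for which the branch points come in nearly tied pairs, one pair for each edge of a given graph, so that breaking the ties amounts to orienting the graph.

We use the theorem of Yannakakis \cite{Yannakakis} that computing the size of a maximum cut in a cubic graph is NP-hard. Take a cubic graph with vertices $1,\ldots,d$ and edges numbered $1,\ldots,3d/2$. We may assume that $d$ is large. Implicit constants below depend only on $\theta$ and $\alpha$. Let $\beta$ be the largest number of vertices that are sources or sinks in an orientation of the graph.

\begin{lemma}\label{L5}
A maximum cut has $d/2+\beta$ edges, and one can be found in polynomial time from an optimal orientation.
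\end{lemma}

\proof Suppose that a bipartition leaves $j$ edges uncut, and put aside one endpoint of each. What remains of the two sides are two independent sets, which we can make sources and sinks respectively. So $\beta\geq d-j$. Conversely, put the sources of an optimal orientation on one side and its sinks on the other. Insert the other $d-\beta$ vertices one at a time, each on a side where it has at most one neighbor so far. At most $d-\beta$ edges are uncut. Hence a maximum cut has $3d/2-(d-\beta)$ edges. \QED

We next construct a binary tree out of $d+1$ chains of branch points. Set $B=d^8$. Chain $0$ consists of $(0,1),\ldots,(0,B)$, and for $1\leq i\leq d$, chain $i$ consists of $(i,1),(i,2),(i,3)$. In each chain, $(i,j)$ is the parent of $(i,j-1)$. For $1\leq i\leq d$, a {\it link} edge makes $(0,i+1)$ the parent of $(i,3)$. We add leaves so that every branch point has two children, and label them arbitrarily. The root is $(0,B)$ and $n=B+3d+1$.

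The {\it main edge} of $(i,j)$ is the edge down to $(i,j-1)$, or to one of its two leaves if $j=1$. We write $x_{i,j}$ for its length, so that $(i,j)$ has the age $t_{i,j}=x_{i,1}+\cdots+x_{i,j}$. A {\it ranking} is any bijection $\sigma$ from the branch points to $\{1,\ldots,n-1\}$. We associate with it the loads
$$\lambda_{i,j}(\sigma):=\sum_{j'\geq j}\left(\sigma(i,j')+\frac\theta2\right)+\frac\theta2{\bf 1}_{\{i=0\}}\,,\qquad 1\leq\lambda_{i,j}(\sigma)\leq\lambda_*:=n(n+\theta)\,.$$
If $\sigma$ ranks the branch points by decreasing age, then $\binom{K(t)}2$ is the sum of the ranks of those older than $t$, and so $\int\binom K2\d t=\sum\sigma(i,j)t_{i,j}$. By the rearrangement inequality,
\begin{equation}\label{Emin}
\frac{\theta L}2+\int_0^\infty\binom{K(t)}2\d t=\min_\sigma\sum_{i,j}\lambda_{i,j}(\sigma)x_{i,j}\,,
\end{equation}
and the minimum is reached at the ranking by age.

Let $m_{i,j}$, for $1\leq i\leq d$ and $1\leq j\leq3$, be positive integers, to be chosen later. Let $m_+$ be their sum and $m_0:=\lceil24\lambda_*^2m_+\rceil$. Given an integer $M\geq1$, we put $s_{i,j}$ mutations on the main edge of $(i,j)$, where
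$$s_{0,1}=Mm_0\,,\qquad s_{0,j}=1\ \ (j\geq2)\,,\qquad s_{i,j}=Mm_{i,j}\ \ (i\geq1)\,.$$
We put one mutation on each link, and none on the remaining edges, which all lead to leaves. Let $A$ be the resulting tree of alleles. Every internal edge carries a mutation. Hence each allele has at most two children, and $A$ determines both the labelled binary tree and the number of mutations on each edge. Define
$$\Phi(\sigma):=-m_0\log\lambda_{0,1}(\sigma)-\sum_{i=1}^d\sum_{j=1}^3m_{i,j}\log\lambda_{i,j}(\sigma)\,,\qquad\Phi^*:=\max_\sigma\Phi(\sigma)\,.$$

\begin{lemma}\label{L6}
We have
$$\log p_\theta(A)=S\log(\theta/2)+M\Phi^*+O(n\log|A|)\,.$$
Moreover, given ${\mathcal A}=A$, the ranking $\sigma$ by age satisfies $\Phi(\sigma)\leq\Phi^*-1$ with probability at most $\exp(-M+O(n\log|A|))$.
\end{lemma}

\proof For a ranking $\sigma$, let $\E_\sigma$ refer to independent gamma variables $x_{i,j}$ with shapes $s_{i,j}+1$ and rates $\lambda_{i,j}(\sigma)$. Set
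$$U(\sigma):=(\theta/2)^S\prod_{i,j}\lambda_{i,j}(\sigma)^{-s_{i,j}-1}\ \E_\sigma\left(\prod_{i=1}^d(t_{0,i+1}-t_{i,3})^+\right).$$
This is the integral of \eqref{Ef} over $\{{\mathcal A}=A\}$ when the minimum in \eqref{Emin} is replaced by the term indexed by $\sigma$. Indeed, $s$ mutations on an edge of length $x$ contribute the volume $x^s/s!$, and the last product accounts for the links. Therefore
\begin{equation}\label{EU}
\P({\mathcal A}=A\hbox{ and the ranking by age is }\sigma)\leq U(\sigma)\leq p_\theta(A)\,.
\end{equation}

The product of the powers of the loads lies between $\lambda_*^{-2n}\e^{M\Phi(\sigma)}$ and $\e^{M\Phi(\sigma)}$. Each link is shorter than $t_{0,B}$, which under $\E_\sigma$ is stochastically smaller than a gamma variable with shape $|A|$ and rate $1$. So the expectation in $U(\sigma)$ is at most $(2|A|)^d$.

This expectation is also at least $1/2$. Indeed, $1+\sum_{i\geq1}t_{i,3}$ has mean at most $3Mm_+$, so it is at most $12Mm_+$ with probability at least $3/4$. By Chebyshev's inequality, $x_{0,1}\geq Mm_0/(2\lambda_*)\geq12Mm_+$ with probability at least $3/4$. When both events occur, every link has length at least $1$.

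Thus $\log U(\sigma)=S\log(\theta/2)+M\Phi(\sigma)+O(n\log|A|)$, uniformly in $\sigma$. As there are $(n-1)!$ rankings, both claims follow from \eqref{EU}. \QED

We now choose the $m_{i,j}$. Let $e(i,1)>e(i,2)>e(i,3)$ be the numbers of the three edges of the graph at the vertex $i$. For $i\geq1$ we define nominal ranks, loads and ages by
$$\bar\sigma(i,j):=B+2e(i,j)-\frac12\,,\qquad\bar\lambda_{i,j}:=\sum_{j'\geq j}\left(\bar\sigma(i,j')+\frac\theta2\right),\qquad\tau_{i,j}:=6B-De(i,j)\,,$$
where $D=100d^3$. With $\tau_{i,0}=0$, the differences $l_{i,j}:=\tau_{i,j}-\tau_{i,j-1}$ are positive, and we take
$$m_{i,j}:=\lceil l_{i,j}\bar\lambda_{i,j}\rceil\,.$$

Call a ranking {\it sorted} if it gives the ranks $1,\ldots,B$ to chain $0$ and, for each edge $e$ of the graph, the ranks $B+2e-1$ and $B+2e$ to the two branch points with $e(i,j)=e$. A sorted ranking orients $e$ away from the vertex whose branch point has the larger rank. Every orientation arises in this way. Finally, let $\bar\lambda_0$ be the value of $\lambda_{0,1}$ for sorted rankings, and
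$$\Phi_0:=-m_0\log\bar\lambda_0-\sum_{i=1}^d\sum_{j=1}^3m_{i,j}\log\bar\lambda_{i,j}\,.$$

\begin{lemma}\label{L7}
We have $\Phi^*=\Phi_0+d/4+2\beta+O(1/d)$. Every ranking with $\Phi(\sigma)>\Phi^*-1$ is sorted, and its orientation has $\beta$ vertices that are sources or sinks.
\end{lemma}

\proof If chain $0$ does not receive the ranks $1,\ldots,B$, then $\lambda_{0,1}(\sigma)\geq\bar\lambda_0+1$. This lowers the first term of $\Phi$ by at least $m_0/\lambda_*\geq24\lambda_*m_+$, while the sum of the other terms varies by at most $m_+\log\lambda_*$. So $\Phi(\sigma)\leq\Phi^*-1$ for such rankings, and we discard them.

For the remaining ones and $i\geq1$, put
$$z_{i,j}:=\sigma(i,j)-\bar\sigma(i,j)\,,\qquad\Delta_{i,j}:=\sum_{j'\geq j}z_{i,j'}=\lambda_{i,j}(\sigma)-\bar\lambda_{i,j}\,.$$
Then $\sum_{i,j}z_{i,j}=0$ and $|\Delta_{i,j}|\leq9d$. Since $\bar\lambda_{i,j}\geq B$ and $l_{i,j}\leq6B$, Taylor's formula gives
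$$-m_{i,j}\log\left(1+\frac{\Delta_{i,j}}{\bar\lambda_{i,j}}\right)=-l_{i,j}\Delta_{i,j}+\frac{l_{i,j}}{2\bar\lambda_{i,j}}\Delta_{i,j}^2+O(d^3/B)\,.$$
The linear terms add up to $-\sum\tau_{i,j}z_{i,j}=D\sum e(i,j)z_{i,j}$. The coefficient $l_{i,j}/(2\bar\lambda_{i,j})$ is $1+O(Dd/B)$ for $j=1$, and $O(Dd/B)$ for $j=2,3$. As $Dd^4/B=100/d$, we obtain
\begin{equation}\label{EPhi}
\Phi(\sigma)=\Phi_0+D\sum_{i=1}^d\sum_{j=1}^3e(i,j)z_{i,j}+\sum_{i=1}^d\Delta_{i,1}^2+O(1/d)\,.
\end{equation}

For a sorted ranking, the two values of $z$ attached to an edge of the graph are $1/2$ and $-1/2$, so the double sum vanishes. Further, $\Delta_{i,1}^2$ equals $9/4$ if $i$ is a source or a sink, and $1/4$ otherwise. Thus $\Phi(\sigma)-\Phi_0$ is $d/4$ plus twice the number of sources and sinks, up to $O(1/d)$.

By the rearrangement inequality, the integer $\sum e(i,j)\sigma(i,j)$ is maximal exactly for the sorted rankings. So for any other ranking the double sum in \eqref{EPhi} is at most $-1$, and $\Phi(\sigma)-\Phi_0\leq-100d^3+81d^3+O(1/d)$. Both claims follow. \QED

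We can now finish the proof of Theorem \ref{T2}. There is a constant $c$ such that $n\leq d^c$ and $|A|\leq Md^c$. Take for $M$ a fixed power of $d$, large enough to have
$$\frac{|A|^\alpha+n\log|A|}{M}=O(1/d)\,.$$
The tree $A$ is then constructed in time polynomial in $d$.

If $\hat p$ approximates $p_\theta(A)$ within a factor $\exp(|A|^\alpha)$, Lemmas \ref{L6} and \ref{L7} give
$$\frac{\log\hat p-S\log(\theta/2)}M-\Phi_0-\frac d4=2\beta+O(1/d)\,.$$
The left-hand side can be evaluated within $1/d$ in polynomial time. This determines the integer $\beta$, and by Lemma \ref{L5} the size of a maximum cut. A randomized approximation would put NP inside BPP, which implies ${\rm NP}={\rm RP}$ by self-reducibility. This proves (i).

By the same lemmas, given ${\mathcal A}=A$, the ranking by age encodes an optimal orientation with probability $1-o(1)$ as $d\to\infty$. A sampler as in (ii) would therefore produce a maximum cut with probability at least $1/2-o(1)$. The size of a cut is easily checked, so again ${\rm NP}={\rm RP}$. \QED

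\end{document}
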